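\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\hat{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Mixed-norm of orthogonal projections via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu,\nu$ be compactly supported Radon measures on $\R^d$, and let $\pi^y\mu(V)$ be the density of the projection of $\mu$ onto $V\in G(d,n)$, evaluated at the projection of $y$. Liu estimated
$$\int\|\pi^y\mu\|_{L^p(G(d,n))}^q\,d\nu(y)$$
by means of multilinear forms and two nested analytic interpolations. We give a short proof of his theorem, endpoints included, that uses no interpolation. We discard the low frequencies on each level set of the projected density, and then sum over the level sets by Cauchy--Schwarz.

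There are two by-products.
\begin{itemize}
\item The amplitude of $\mu$ in the estimates can be replaced by its Frostman constant, which is smaller.
\item The bound for large $q$ in Liu's preprint is false as stated for some parameters. We prove it with a corrected power of the energy. This gives the stated bound in a range that covers all of his applications.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $1\leq n<d$. Write $G(d,n)$ for the set of $n$-dimensional subspaces of $\R^d$, $\gamma=\gamma_{d,n}$ for its invariant probability measure, and $\pi_V$ for the orthogonal projection onto $V\in G(d,n)$. The study of typical projections goes back to Marstrand \cite{Mar54}. Kaufman's Fourier-analytic method \cite{Kau68} shows that the push-forward $\pi_V\mu$ has an $L^2$ density for almost every $V$ as soon as $\mu$ has finite $n$-energy. Here the $s$-energy is
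$$I_s(\mu):=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y).$$

For radial projections one has to evaluate this density at the projection of a given point $y$. When $\mu$ is a continuous function of compact support, put
\begin{equation}\label{def-pi-y}
\pi^y\mu(V):=\pi_V\mu(\pi_Vy)=\int_{y+V^\perp}\mu\,d\mathcal{H}^{d-n}.
\end{equation}
For singular $\mu$ one takes a limit of mollifications, see Section \ref{sec-singular}. For $n=d-1$, Orponen \cite{Orp19} proved that $\pi^y\mu$ lies in $L^p(\nu\times\gamma)$ for some $p>1$, under suitable energy conditions on $\mu$ and on the distribution $\nu$ of the point $y$. D\k{a}browski, Orponen and Villa \cite{DOV22} later showed that a measure with $\mu(B(x,r))\lesssim r^s$, $n<s<d$, satisfies
\begin{equation}\label{DOV}
\int\|\pi_V\mu\|_{L^p(V)}^p\,d\gamma(V)<\infty,\qquad 2\leq p<2+\frac{s-n}{d-s}.
\end{equation}

Liu \cite{Liu24} extended Orponen's estimate to every $n$ and to mixed norms, and enlarged the range of $p$. His result involves the $\alpha$-amplitude
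$$A_\alpha(\mu):=\sup_{y\in\R^d}\int|x-y|^{-\alpha}\,d\mu(x),\qquad 0<\alpha<d.$$
Our aim is a simple proof of this result, which is Theorem 1.2 of \cite{Liu24}. All references to \cite{Liu24} are to the arXiv version of March 2022.

\begin{thm}\label{main}
Let $\mu,\nu$ be Radon measures supported in $B(0,R)\subset\R^d$. Let $0<t\leq n$ and $0<s,\alpha<d$ satisfy $s+t\geq 2n$, and set
$$q_0:=1+\frac{s+t-2n}{2(d-\alpha)}.$$
Assume that
$$t<n\ \text{ and }\ 1\leq p<\frac{2nq_0}{n+t},\qquad\text{or}\qquad t=n\ \text{ and }\ 1\leq p\leq q_0.$$
Then
\begin{equation}\label{est-q0}
\int\|\pi^y\mu\|^{q_0}_{L^p(G(d,n))}\,d\nu(y)\lesssim I_s(\mu)^{1/2}\cdot A_\alpha(\mu)^{q_0-1}\cdot I_t(\nu)^{1/2}.
\end{equation}
For $q>q_0$ such that $t_q:=\max\{t,\frac{q}{2q_0}t\}<d$,
\begin{equation}\label{est-large-q}
\int\|\pi^y\mu\|^{q}_{L^p(G(d,n))}\,d\nu(y)\lesssim \left(I_s(\mu)^{1/2}\cdot A_\alpha(\mu)^{q_0-1}\right)^{q/q_0}\cdot A_{t_q}(\nu).
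\end{equation}
If in addition $s\leq\alpha$, then
\begin{equation}\label{est-printed}
\int\|\pi^y\mu\|^{q}_{L^p(G(d,n))}\,d\nu(y)\lesssim I_s(\mu)^{1/2}\cdot A_\alpha(\mu)^{q-1}\cdot A_{t_q}(\nu).
\end{equation}
The implicit constants depend only on $d,n,p,s,t,\alpha,R$.
\end{thm}

The condition $t_q<d$ only says that $A_{t_q}$ is defined. Our statement differs from the one in \cite{Liu24} in two places, and both changes are forced.

First, \eqref{est-printed} is stated there without the condition $s\leq\alpha$. \emph{In that generality it is false}, as we show in Section \ref{sec-example}. The correct general form is \eqref{est-large-q}. It is also what the duality argument in \cite[Section 9]{Liu24} yields, once the resulting norm bound is raised to the power $q/q_0$. The corollaries in \cite{Liu24} are not affected. They use only the finiteness of the right side, and one may take $s=\alpha$ in them.

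Second, we record the dependence on $R$. It is implicit in \cite{Liu24}, where it enters through a cutoff function, and it cannot be removed (again see Section \ref{sec-example}).

Liu's proof starts from the case $q_0=1$ for complex-valued densities. Integer exponents $k$ are reached by placing a $k$-linear form in an analytic family of Riesz potentials and applying the three-lines lemma in $\C^k$. A second complex interpolation, which moves $p,q,s,\alpha$ together, fills in the remaining exponents. We know of no other proof. Later work of Li and Liu \cite{LL26} and of Yi \cite{Yi26a,Yi26b} concerns norms of $\pi_V\mu$ with respect to Lebesgue measure on $V$, as in \eqref{DOV}, rather than the norm in Theorem \ref{main}.

We replace the multilinear forms and both interpolations by the following observation. The part of $f=\pi_V\mu$ with frequencies $\lesssim 2^j$ has size $O(2^{j(d-\alpha)})$. So on the set $E_j$ where $f$ is a large constant times $2^{j(d-\alpha)}$, the power $f^{q_0}$ is dominated by a multiple of the high-frequency part of $f$. That is a \emph{linear} expression, which Plancherel's theorem handles. The sets $E_j$ are disjoint and the Riesz kernel is positive, so the sum over $j$ costs nothing. This last point is what gives the exact exponent $q_0$, with no $\epsilon$-loss.

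The idea of cutting frequencies at a height that depends on the level set is not ours. It is the device in the proof of the Sobolev embedding by Chemin and Xu \cite{CX97}, and it gives the refined Sobolev inequalities of G\'erard, Meyer and Oru \cite{GMO97}; see \cite[Section 1.3]{BCD11}. It is close to Hedberg's pointwise argument \cite{Hed72}. Dyadic level sets are also standard in the capacitary inequalities that go back to Maz'ya; see \cite[Chapter 7]{AH96}. What we add is a version of this argument against a measure of finite energy (Proposition \ref{prop-level}), and the observation that it yields Theorem \ref{main}. The two applications of H\"older's inequality that finish the proof, in Sections \ref{sec-q0} and \ref{sec-large-q}, follow \cite[Sections 5 and 9]{Liu24} and are written out in full. We quote nothing beyond the textbook facts in Section \ref{sec-facts}.

The proof of \eqref{est-q0} and \eqref{est-large-q} uses $A_\alpha(\mu)$ only through the inequality $\mu(B(x,r))\leq A_\alpha(\mu)r^\alpha$. Hence both estimates hold with $A_\alpha(\mu)$ replaced by the Frostman constant $\sup_{x,r}r^{-\alpha}\mu(B(x,r))$.

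\medskip
{\bf Notation.}

We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $d,n,p,s,t,\alpha,R$. The letter $c$ stands for a positive constant that may change from line to line. Measures are positive, and a measure is identified with its density when it has one. We abbreviate $\|\cdot\|_{L^p(G(d,n))}$ to $\|\cdot\|_p$, and use $\hat\mu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\mu(x)$. We always assume that $\mu,\nu\neq0$ and that the right side of the estimate under discussion is finite.

\section{Preliminaries on Energy Integrals}

\subsection{}\label{sec-facts}
Let $\lambda$ be a compactly supported Radon measure on $\R^m$. Then
\begin{equation}\label{energy-Fourier}
I_\tau(\lambda)=c_{m,\tau}\int_{\R^m}|\hat\lambda(\xi)|^2\,|\xi|^{\tau-m}\,d\xi,\qquad 0<\tau<m,
\end{equation}
and $\lambda$ has an $L^2$ density if $\hat\lambda\in L^2$; see \cite[Theorems 3.10 and 3.3]{Mat15}. We also need \cite[Corollary 3.12]{Mat95}:
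\begin{equation}\label{Grassmann}
\int|\pi_Vx|^{-\tau}\,d\gamma(V)\leq C_{d,n,\tau}\,|x|^{-\tau},\qquad 0<\tau<n,\ x\in\R^d\setminus\{0\}.
\end{equation}

For a finite measure or an integrable function $\lambda$ on $V\in G(d,n)$, and any $\tau>0$, put
$$\E_\tau(\lambda):=\int_V|\hat\lambda(\xi)|^2\,|\xi|^{\tau-n}\,d\mathcal H^n(\xi).$$
Since $\widehat{\pi_V\mu}=\hat\mu|_V$, polar coordinates and \eqref{energy-Fourier} give Kaufman's identity
\begin{equation}\label{Kaufman}
\int\E_\tau(\pi_V\mu)\,d\gamma(V)=c\int_{\R^d}|\hat\mu(\xi)|^2\,|\xi|^{\tau-d}\,d\xi=c\,I_\tau(\mu),\qquad 0<\tau<d.
\end{equation}
The first equality also holds for every $\mu\in C_0^\infty(\R^d)$, whatever its sign.

\subsection{}
Let $\lambda$ be a compactly supported Radon measure on $V$, and let $0<t\leq n$. For a Schwartz function $g$ on $V$, Parseval's formula and Cauchy--Schwarz give
\begin{equation}\label{CS}
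\left|\int g\,d\lambda\right|=\left|\int_V\hat g\,\overline{\hat\lambda}\,d\mathcal H^n\right|\leq\E_{2n-t}(g)^{1/2}\cdot\E_t(\lambda)^{1/2}.
\end{equation}
For disjoint Borel sets $E_j\subset V$ we have
\begin{equation}\label{superadditive}
\sum_j\E_t(\lambda|_{E_j})\leq\E_t(\lambda).
\end{equation}
Indeed, if $t<n$, then by \eqref{energy-Fourier} the two sides are the integrals of the positive kernel $c|u-u'|^{-t}$ against $\lambda\times\lambda$, over $\bigcup_jE_j\times E_j$ and over $V\times V$ respectively. If $t=n$ and the right side is finite, then $\lambda\in L^2(V)$ and $\E_n$ is the square of the $L^2$ norm.

Since the supports lie in $B(0,R)$, we also have the trivial bounds
\begin{equation}\label{trivial}
I_{2n-t}(\mu)\lesssim I_s(\mu),\qquad \nu(\R^d)\lesssim A_t(\nu),\qquad I_\tau(\mu)\lesssim A_\alpha(\mu)^2\ \text{ for }0<\tau\leq\alpha.
\end{equation}
The last one, applied to $\nu$, shows that $I_t(\nu)<\infty$ whenever $A_{t_q}(\nu)<\infty$.

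\subsection{}\label{sec-singular}
We now say what $\pi^y\mu$ means for singular $\mu$, and reduce to smooth $\mu$. Fix a nonnegative $\phi\in C_0^\infty(B(0,1))$ of integral $1$. Put $\phi_\delta=\delta^{-d}\phi(\cdot/\delta)$ and $\mu^\delta=\phi_\delta*\mu$, $0<\delta<1$.

For real $w\in C_0^\infty(\R^d)$, apply \eqref{CS} to $g=\pi_Vw$ and to the restrictions of $\pi_V\nu$ to $\{g>0\}$ and $\{g<0\}$. Integrating in $V$ and using \eqref{superadditive} and \eqref{Kaufman}, we get
$$\iint|\pi^yw(V)|\,d\nu(y)\,d\gamma(V)\lesssim\left(\int|\hat w(\xi)|^2\,|\xi|^{2n-t-d}\,d\xi\right)^{1/2}I_t(\nu)^{1/2}.$$
For $w=\mu^\delta-\mu^{\delta'}$ the right side tends to $0$ as $\delta,\delta'\to0$, by dominated convergence, because $I_{2n-t}(\mu)$ and $I_t(\nu)$ are finite. So $\pi^y\mu^\delta(V)$ converges in $L^1(\nu\times\gamma)$, and we define $\pi^y\mu(V)$ to be the limit. This agrees with \eqref{def-pi-y} when $\mu$ is continuous.

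Mollification does not increase the energy, the amplitude or the Frostman constant, and it enlarges $R$ by at most $1$. By Fatou's lemma along an almost everywhere convergent subsequence, it suffices to prove \eqref{est-q0} and \eqref{est-large-q} for smooth $\mu$. From now on $0\leq\mu\in C_0^\infty(\R^d)$. No regularity of $\nu$ is assumed.

\section{Level Sets on a Fixed Subspace}\label{sec-level}

This section contains the main step.

\begin{prop}\label{prop-level}
Let $s,t,\alpha,q_0$ be as in Theorem \ref{main}, let $V\in G(d,n)$, and let $f=\pi_V\mu$. Every compactly supported Radon measure $\lambda$ on $V$ satisfies
$$\int f^{q_0}\,d\lambda\lesssim A_\alpha(\mu)^{q_0-1}\cdot\big(\E_{2n-t}(f)+\E_s(f)\big)^{1/2}\cdot\E_t(\lambda)^{1/2}.$$
\end{prop}

\begin{proof}
For $q_0=1$ this is \eqref{CS}. So assume $q_0>1$, and write
$$a:=d-\alpha,\qquad \sigma:=a(q_0-1)>0,\qquad\text{so that}\quad s=2n-t+2\sigma.$$
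Identify $V$ with $\R^n$. Fix a real Schwartz function $\psi$ on $\R^n$ with $0\leq\hat\psi\leq1$ and $\hat\psi=1$ on the unit ball, and let $\psi_j=2^{jn}\psi(2^j\cdot)$ for $j\geq1$.

If $Q\subset V$ is a cube of side $2^{-j}$, then $\pi_V^{-1}(Q)\cap B(0,R)$ is covered by $\lesssim2^{j(d-n)}$ balls of radius $2^{-j}$. Each ball has $\mu$-measure at most $2^{-j\alpha}A_\alpha(\mu)$, so $2^{jn}\int_Qf\lesssim 2^{ja}A_\alpha(\mu)$. Tiling $V$ by such cubes and using the decay of $\psi$, we obtain
\begin{equation}\label{low}
\|f*\psi_j\|_{L^\infty}\leq K2^{ja},\qquad\text{where }K:=C\,A_\alpha(\mu)\text{ and }C\lesssim1.
\end{equation}

Partition $V$ into the level sets
$$E_0:=\{f\leq2K2^a\},\qquad E_j:=\{2K2^{ja}<f\leq2K2^{(j+1)a}\},\quad j\geq1,$$
and put $f_0:=f$ and $f_j:=f-f*\psi_j$ for $j\geq1$. By \eqref{low} we have $f\leq2f_j$ on $E_j$, for every $j\geq0$. Therefore
$$f^{q_0}=f^{q_0-1}\cdot f\lesssim K^{q_0-1}\,2^{j\sigma}f_j\qquad\text{on }E_j.$$
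Integrate this over $E_j$, apply \eqref{CS}, and then use Cauchy--Schwarz in $j$:
\begin{align*}
\int f^{q_0}\,d\lambda&\lesssim K^{q_0-1}\sum_{j\geq0}2^{j\sigma}\int_{E_j}f_j\,d\lambda\\
&\leq K^{q_0-1}\Big(\sum_{j\geq0}2^{2j\sigma}\E_{2n-t}(f_j)\Big)^{1/2}\Big(\sum_{j\geq0}\E_t(\lambda|_{E_j})\Big)^{1/2}.
\end{align*}
The last sum is at most $\E_t(\lambda)$ by \eqref{superadditive}. For the other sum, note that $|\hat{f_j}|\leq|\hat f|$, and that $\hat{f_j}(\xi)=0$ when $j\geq1$ and $|\xi|\leq2^j$. Summing a geometric series,
$$\sum_{j\geq0}2^{2j\sigma}|\hat{f_j}(\xi)|^2\lesssim(1+|\xi|^{2\sigma})\,|\hat f(\xi)|^2.$$
Multiplying by $|\xi|^{n-t}$ and integrating gives $\sum_j2^{2j\sigma}\E_{2n-t}(f_j)\lesssim\E_{2n-t}(f)+\E_s(f)$.
\end{proof}

\section{$q=q_0$}\label{sec-q0}

We prove \eqref{est-q0}. As $\gamma$ is a probability measure, we are free to increase $p$. So we may assume $q_0<p<\frac{2nq_0}{n+t}$ if $t<n$, and $p=q_0$ if $t=n$. Let $h:=1$ if $t=n$, and otherwise let
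$$h(y,V):=\left(\frac{\pi^y\mu(V)}{\|\pi^y\mu\|_p}\right)^{p-q_0},$$
with $h(y,\cdot):=0$ when the denominator vanishes. In both cases
$$\|\pi^y\mu\|_p^{q_0}=\int\pi^y\mu(V)^{q_0}\,h(y,V)\,d\gamma(V),\qquad\|h(y,\cdot)\|_{(p/q_0)'}\leq1.$$
Let $\lambda_V$ be the push-forward of $h(y,V)\,d\nu(y)$ under $\pi_V$. By Fubini it is finite for almost every $V$. We claim that
\begin{equation}\label{lambda-energy}
\int\E_t(\lambda_V)\,d\gamma(V)\lesssim I_t(\nu).
\end{equation}
For $t=n$ this is \eqref{Kaufman}. For $t<n$, by \eqref{energy-Fourier} the left side equals
$$c\iint\left(\int|\pi_V(y-y')|^{-t}\,h(y,V)\,h(y',V)\,d\gamma(V)\right)d\nu(y)\,d\nu(y').$$
Define $\rho$ by $\frac1\rho=\frac{2q_0}{p}-1$. Our assumption on $p$ says exactly that $1<\rho<n/t$. By H\"older's inequality with exponents $\rho$, $(p/q_0)'$, $(p/q_0)'$, and then \eqref{Grassmann}, the inner integral is at most
$$\left(\int|\pi_V(y-y')|^{-t\rho}\,d\gamma(V)\right)^{1/\rho}\lesssim|y-y'|^{-t}.$$
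This proves \eqref{lambda-energy}.

Now apply Fubini, Proposition \ref{prop-level} for each $V$, and Cauchy--Schwarz in $V$. With \eqref{Kaufman} and \eqref{lambda-energy}, this gives
\begin{align*}
\int\|\pi^y\mu\|_p^{q_0}\,d\nu(y)&=\int\left(\int_V(\pi_V\mu)^{q_0}\,d\lambda_V\right)d\gamma(V)\\
&\lesssim A_\alpha(\mu)^{q_0-1}\cdot\big(I_{2n-t}(\mu)+I_s(\mu)\big)^{1/2}\cdot I_t(\nu)^{1/2}.
\end{align*}
Since $I_{2n-t}(\mu)\lesssim I_s(\mu)$, the estimate \eqref{est-q0} follows.

\section{$q>q_0$}\label{sec-large-q}

Put
$$k:=\frac q{q_0},\qquad G(y):=\|\pi^y\mu\|_p^{q_0},\qquad B:=I_s(\mu)^{1/2}A_\alpha(\mu)^{q_0-1}.$$
We have to bound $X:=\int G^k\,d\nu$, which is finite because $\mu$ is smooth. Note that $k<2d/t$, so the constants below are uniform in $q$.

First let $k\geq2$, so that $t_q=kt/2$. Applying \eqref{est-q0} to the measure $G^{k-1}\nu$ gives $X\lesssim B\cdot I_t(G^{k-1}\nu)^{1/2}$. The integrand of this energy factors as
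$$\left(\frac{G(y)^k}{|y-y'|^{t_q}}\right)^{1/k}\left(\frac{G(y')^k}{|y-y'|^{t_q}}\right)^{1/k}\Big(G(y)^kG(y')^k\Big)^{1-2/k}.$$
So H\"older's inequality on $\nu\times\nu$ gives
$$I_t(G^{k-1}\nu)\leq\big(A_{t_q}(\nu)X\big)^{2/k}X^{2-4/k}.$$
Hence $X\lesssim B\,A_{t_q}(\nu)^{1/k}X^{1-1/k}$, that is, $X\lesssim B^kA_{t_q}(\nu)$.

If $1<k<2$, then $t_q=t$. H\"older's inequality, the case $k=2$ and \eqref{trivial} give
$$X\leq\left(\int G^2\,d\nu\right)^{k/2}\nu(\R^d)^{1-k/2}\lesssim B^kA_t(\nu).$$
This proves \eqref{est-large-q} for smooth $\mu$, and so for all $\mu$ by Section \ref{sec-singular}.

Finally, if $s\leq\alpha$, then $I_s(\mu)^{1/2}\lesssim A_\alpha(\mu)$ by \eqref{trivial}. Therefore
$$B^k=I_s(\mu)^{1/2}\cdot I_s(\mu)^{(k-1)/2}A_\alpha(\mu)^{q-k}\lesssim I_s(\mu)^{1/2}A_\alpha(\mu)^{q-1},$$
and \eqref{est-printed} follows from \eqref{est-large-q}. Theorem \ref{main} is proved. \qed

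\section{An Example: The Power of the Energy}\label{sec-example}

We justify the two changes to the statement mentioned in the introduction. Take $\mu=\nu=\phi_\delta$, with $\phi$ as in Section \ref{sec-singular}. Then $\pi^y\mu(V)=\delta^{-n}\pi^{y/\delta}\phi(V)$, and a change of variables gives
\begin{equation}\label{scaling}
\int\|\pi^y\mu\|_p^q\,d\nu(y)=c\,\delta^{-nq},\qquad I_\tau(\mu)=c\,\delta^{-\tau},\qquad A_\tau(\mu)=c\,\delta^{-\tau}
\end{equation}
for $0<\tau<d$, with positive constants independent of $\delta$.

Let $s+t=2n$, so that $q_0=1$ for every $\alpha$. Take $p=1$, $2\leq q<2d/t$ and $\alpha<s/2$. Suppose that, for some $\theta$,
$$\int\|\pi^y\mu\|_1^q\,d\nu(y)\leq C\, I_s(\mu)^\theta\cdot A_\alpha(\mu)^{q-2\theta}\cdot A_{qt/2}(\nu)$$
holds for all measures in the unit ball. Letting $\delta\to0$ in \eqref{scaling} forces
$$\theta s+(q-2\theta)\alpha+\frac{qt}2\geq nq,\qquad\text{that is,}\qquad(s-2\alpha)\Big(\theta-\frac q2\Big)\geq0.$$
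So $\theta\geq q/2$. The value $\theta=q/2$ is the one in \eqref{est-large-q}, while \eqref{est-printed} has $\theta=1/2$ and therefore fails. For instance, take $d=2$, $n=1$, $p=1$, $q=2$, and let $(s,t,\alpha)$ be $(\frac32,\frac12,\frac12)$ or $(1,1,\frac14)$. In both cases \eqref{est-printed} would read $\delta^{-2}\lesssim\delta^{-7/4}$. Thus the condition $s\leq\alpha$ cannot simply be dropped, either for $t<n$ or for $t=n$.

Lastly, for general parameters, \eqref{scaling} shows that the ratio of the left side of \eqref{est-q0} to its right side is $c\,\delta^{(d-n)(q_0-1)}$. Letting $\delta\to\infty$, we see that the constant must depend on $R$ whenever $q_0>1$.

\end{document}
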